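# Anderson Localization: Exact asymptotics in operator Krylov space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The operator Krylov space of the Anderson model is studied analytically on the infinite lattice. For stroboscopic dynamics in one dimension, the logarithm of the $n$-th Krylov polynomial is proved to scale as $\sqrt n$ at every disorder strength, provided the period is not too short. The coefficient is non-random, and is obtained in closed form from the density of states and the Lyapunov exponent. This determines the stretched-exponential decay of the 0-mode and of the Bernstein–Szegő spectral function, and yields exact sum rules for the Krylov angles. The sum rules give the amplitude of the $j^{-1/2}$ drift of the odd angles, reveal a second $j^{-1/2}$ drift in the even angles, and exclude a logarithmic narrowing of the angle distribution. For continuous time, the conjectured stretching exponent $1/(2d)$ is proved in every dimension $d$ at strong disorder. For $d=1$ it is proved at any disorder, together with the exact coefficient.

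## I. Introduction

Krylov methods represent the Heisenberg evolution of an operator as the motion of a particle on a half-infinite chain [1]. In continuous time the chain is specified by Lanczos coefficients. At stroboscopic times it is specified by Krylov angles $\theta_j$, which are the couplings of a Floquet Ising model [2] and also the recursion parameters of orthogonal polynomials on the unit circle (OPUC) [3]. The conserved part of the operator appears as a 0-mode at the edge of the chain.

Two recent works applied this construction to Anderson localization. Peacock, Oganesyan and Sels [4] studied continuous time. From numerics, and from a scaling argument that matches $n$ Krylov sites to a region of linear size $n^{1/2d}$, they proposed that the 0-mode decays as $\exp(-cn^{1/2d})$. Yeh and Mitra [5] studied stroboscopic dynamics for $d=1$. Their fits give $\langle\cos\theta_{2j-1}\rangle\sim j^{-1/2}$ at strong disorder and $\langle\cos\theta_{2j}\rangle\sim-1/j$. They also found a width $\sim j^{-0.2}$ for the angle distribution, suggested that the narrowing is logarithmic, and left its explanation open. Neither work proves these laws or computes their amplitudes.

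In this work we derive the asymptotics from the Hamiltonian. In one dimension we obtain both the exponent and the exact coefficient, for almost every sample and also after disorder averaging. In higher dimensions we prove the exponent proposed in Ref. [4]. No numerical input is used.

The difficulty is that the spectral measure of a single sample is pure point. Szegő's theorem then says only that $\prod_{k\le n}\sin^2\theta_k\to0$. The bounds of Borichev, Kononova and Sodin for general atomic measures [6] allow arbitrary positions of the atoms, and for the masses occurring here they give the upper bound $\exp(-cn^{1/3})$. To find the true behavior, we count Bohr frequencies in windows narrower than the level spacing of the states involved.

Section II collects the OPUC identities that are needed, and section III defines the models. Section IV presents the stroboscopic results, section V treats continuous time and higher dimensions, and section VI concludes. The longer proofs are given in the appendices.

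## II. Floquet Operator Krylov Space

The stroboscopic autocorrelation of a normalized Hermitian seed operator can be written as $A(nT)=\int z^n\,d\mu(z)$, where $\mu$ is a probability measure on the unit circle. In the conventions of Ref. [5], its orthonormal polynomials obey

$$
\sin\theta_k\,P_k(z)=zP_{k-1}(z)+(-1)^k\cos\theta_k\,P^*_{k-1}(z),\tag{1}
$$

with $P_0=1$ and $P_k^*(z)=z^kP_k(1/z)$. The Bernstein–Szegő spectral function is $\Phi_n=1/(2\pi|P_n|^2)$. The 0-mode $\Psi$ satisfies $|\Psi_{2j+1}/\Psi_1|=P_{2j}(1)$.

It is convenient to define

$$
\beta_k=\operatorname{artanh}(\cos\theta_k),
$$

which agrees with $\cos\theta_k$ up to cubic terms near $\theta_k=\pi/2$. Evaluating (1) at $z=\pm1$ gives

$$
\log P_{2j}(\pm1)=\sum_{k=1}^j(\beta_{2k}\mp\beta_{2k-1}).\tag{2}
$$

The polynomial $P_n^*$ has no zeros in the closed unit disc [3]. Setting $\theta_0=0$, the recurrence gives

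$$
P_n^*(z)\prod_{k\le n}\sin\theta_k=1-z\sum_{k\le n}\cos\theta_{k-1}\cos\theta_k+O(z^2).
$$

The first two Taylor coefficients of $\log P_n^*$ therefore yield

$$
\begin{aligned}
\int\log|P_n(e^{i\omega})|^2\,\frac{d\omega}{2\pi}&=-\sum_{k\le n}\log\sin^2\theta_k,\\
\int\log|P_n(e^{i\omega})|^2\cos\omega\,\frac{d\omega}{2\pi}&=-\sum_{k\le n}\cos\theta_{k-1}\cos\theta_k .
\end{aligned}\tag{3}
$$

Finally, for $|z|=1$ and $n\ge1$, the Christoffel–Darboux formula [3] gives

$$
1\le\sum_{k<n}|P_k(z)|^2=2\operatorname{Re}\big(zP_n'\overline{P_n}\big)-n|P_n|^2\le2|P_n(z)||P_n'(z)|.\tag{4}
$$

## III. Models

We study the single-particle Hamiltonian

$$
(H\psi)(x)=\sum_{|y-x|=1}\psi(y)+v_x\psi(x),\qquad x\in\mathbb Z^d,
$$

where the $v_x$ are independent and uniform on $[-h,h]$. Its spectrum is almost surely $\Sigma=[-2d-h,2d+h]$, of width $W=4d+2h$. Disorder averages are written $\langle\cdot\rangle$, and $C,c$ denote positive non-random constants.

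We work in the regime where $H$ has a complete set of real normalized eigenfunctions $\psi_a$, with simple eigenvalues $E_a$, and

$$
\Big\langle\sum_a|\psi_a(x)\psi_a(y)|\Big\rangle\le Ce^{-c|x-y|}.\tag{5}
$$

This holds for every $h>0$ when $d=1$ [7], and for large $h$ in any dimension [8].

As in Refs. [4,5], the seed is the density at the origin, so that the autocorrelation is the return probability. With $w_a=\psi_a(0)^2$ and $\omega_{ab}=T(E_a-E_b)$ modulo $2\pi$,

$$
\mu=A_\infty\,\delta_1+\sum_{a\ne b}w_aw_b\,\delta_{e^{i\omega_{ab}}},\qquad A_\infty=\sum_aw_a^2>0.\tag{6}
$$

Besides (5), we use three known facts. The first two also hold for $H$ restricted to a box.

*Spectral averaging* [9]. If $F(E)\ge0$ does not depend on $v_x$, then

$$
\Big\langle\sum_a\psi_a(x)^2F(E_a)\Big\rangle\le\frac1{2h}\int_\Sigma\langle F(E)\rangle\,dE.\tag{7}
$$

In particular, the density of states obeys $\nu(E)\le1/(2h)$. It is positive almost everywhere on $\Sigma$ [10].

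*Minami's estimate* [11]. For an interval $I$ and sites $x\ne y$, the $2\times2$ block of the spectral projector $1_I(H)$ on $\{x,y\}$ has mean determinant at most $C|I|^2$. Consequently a box of $N$ sites has two eigenvalues within distance $u$ with probability at most $CN^2u$.

*Large deviations for $d=1$* [12]. The Lyapunov exponent $\gamma(E)$ is continuous and positive on $\Sigma$. Let $D_k=\det(E-H_{[1,k]})$. For each $\epsilon>0$, uniformly in $E\in\Sigma$,

$$
\Pr\big(\big|\log|D_k|-\gamma(E)k\big|>\epsilon k\big)\le Ce^{-ck}.\tag{8}
$$

## IV. Anderson Model in One Dimension

### A. Asymptotics of the Krylov polynomials

Let $f=\nu/\gamma$ be the density of states weighted by the localization length. We define

$$
g(\Omega)=\int f(E)f(E+\Omega)\,dE,\qquad
\rho(\omega)=\frac1{2T}\sum_{m\in\mathbb Z}g\Big(\frac{\omega+2\pi m}{T}\Big),\qquad
\sigma(\omega)=\frac1{\sqrt{2\pi\rho(\omega)}}.\tag{9}
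$$

Since $f$ is bounded and positive almost everywhere on $\Sigma$, the function $g$ is continuous, and positive on $(-W,W)$. Thus $\rho$ is continuous and positive on the whole circle when $TW>\pi$. This condition holds for every $h$ if $T\ge\pi/4$, and so covers all the Anderson-model parameters of Ref. [5].

**Theorem 1.** *Let $d=1$, $h>0$ and $TW>\pi$. For each fixed $\omega\in(-\pi,\pi]$, almost surely and in $L^1$ over the disorder,*

$$
\lim_{n\to\infty}\frac{\log|P_n(e^{i\omega})|^2}{\sqrt n}=
\begin{cases}\sigma(\omega),&\omega\ne0,\\-\sigma(0),&\omega=0.\end{cases}\tag{10}
$$

The 0-mode of a single sample therefore obeys

$$
|\Psi_{2j+1}/\Psi_1|^2=\exp\big[-(\sigma(0)+o(1))\sqrt{2j}\,\big],
$$

and so does its geometric disorder average. Likewise, $\Phi_n(e^{i\omega})=\exp[-(\sigma(\omega)+o(1))\sqrt n\,]$ at any fixed $\omega\neq0$.

### B. Sum rules for the Krylov angles

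**Corollary.** *Under the same assumptions, almost surely and in $L^1$,*

$$
\frac1{2\sqrt j}\sum_{k\le j}\beta_{2k-1}\to\eta_{\rm odd}=\frac{\sigma(\pi)+\sigma(0)}{4\sqrt2},\qquad
\frac1{2\sqrt j}\sum_{k\le j}\beta_{2k}\to\eta_{\rm even}=\frac{\sigma(\pi)-\sigma(0)}{4\sqrt2},\tag{11}
$$

$$
-\frac1{\sqrt n}\sum_{k\le n}\log\sin^2\theta_k\to\bar\sigma=\int\sigma(\omega)\,\frac{d\omega}{2\pi},\tag{12}
$$

$$
\frac1{\sqrt n}\sum_{k\le n}\cos\theta_{k-1}\cos\theta_k\to-\int\sigma(\omega)\cos\omega\,\frac{d\omega}{2\pi}.\tag{13}
$$

The first relation in (11) is the summed form of $\beta_{2j-1}\sim\eta_{\rm odd}/\sqrt j$. This drift was observed at strong disorder in Ref. [5]. It is in fact present for every $h>0$.

The second relation shows that the even angles also drift as $j^{-1/2}$. To find the sign, let $\hat f(t)=\int f(E)e^{itE}dE$. The continuous function $\rho$ has non-negative Fourier coefficients, so its Fourier series converges absolutely:

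$$
\rho(\omega)=\frac1{4\pi}\sum_k|\hat f(kT)|^2e^{ik\omega},\qquad
\rho(0)-\rho(\pi)=\frac1{2\pi}\sum_{k\ \rm odd}|\hat f(kT)|^2 .
$$

Hence $\eta_{\rm even}\ge0$. The inequality is strict whenever $\hat f(T)\ne0$, which excludes only a discrete set of periods because $\hat f$ is entire. For all other periods, $\langle\beta_{2j}\rangle$ cannot follow a $-1/j$ law asymptotically.

Equation (12) controls the narrowing of the distribution. Since $\cos^2\theta_k\le-\log\sin^2\theta_k\le\beta_k^2$,

$$
\frac1n\sum_{k\le n}\langle\cos^2\theta_k\rangle\le\frac{\bar\sigma+o(1)}{\sqrt n},\qquad
\frac1n\sum_{k\le n}\langle\beta_k^2\rangle\ge\frac{\bar\sigma-o(1)}{\sqrt n}.\tag{14}
$$

In this averaged sense, the angles approach $\pi/2$ with exponent $1/4$. The first inequality excludes both $j^{-0.2}$ and logarithmic narrowing as asymptotic laws. Equation (12) also gives the decay of $\prod_{k\le n}\sin^2\theta_k$, the denominator that limits the stability of the moment method [5]. Equation (13) measures the correlation between neighboring angles.

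The results simplify for long periods. As $T\to\infty$, $4\pi\rho(\omega)$ is a Riemann sum for $\int g=\bar\xi^{\,2}$, where $\bar\xi=\int(\nu/\gamma)\,dE$ is the mean localization length. Therefore

$$
\sigma(\omega)\to\frac{\sqrt2}{\bar\xi},\qquad\eta_{\rm odd}\to\frac1{2\bar\xi},\qquad\eta_{\rm even}\to0,
$$

and the limit in (13) tends to zero. A single length then fixes both the drift and the width. The vanishing of $\eta_{\rm even}$ and of (13) is consistent with the faster decay of the even angles and the weak correlations seen numerically in Ref. [5].

### C. Derivation from the counting of frequencies

The form of $\sigma$ has a simple interpretation. Near $\omega$, the atoms of mass at least $e^{-s}$ have density $s^2\rho(\omega)$. A polynomial of degree $n$ and subexponential size has about $n/2\pi$ zeros per unit angle. It can therefore cancel these atoms only up to $s=\sigma(\omega)\sqrt n$. A related saturation of atoms by zeros is familiar from discrete orthogonal polynomials [13]. We now make this precise.

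Consider a family of masses $m_j$ at frequencies $\omega_j$, and call a member *$s$-heavy* if $m_j\ge e^{-s}$. Given a continuous $\rho\ge0$, a frequency $\omega_0$, and constants $\delta\in(0,1)$, $A$ and $\epsilon$, we consider the following conditions for all arcs $I$ with $|I|\ge s^{-1-\delta}$.

- **(H1)** $I$ contains at most $s^2(\int_I\rho+\epsilon|I|)$ heavy frequencies, counted with multiplicity.
- **(H2)** $I$ contains at least $s^2(\int_I\rho-\epsilon|I|)$ heavy frequencies that are mutually at least $s^{-A}$ apart.
- **(H3)** No heavy frequency lies within $s^{-A}$ of $\omega_0$.

**Proposition 1.** *Let $d=1$, and fix $h,T,\epsilon>0$ and $\omega_0$. For integer $s$, the family $(w_aw_b,\omega_{ab})_{a\ne b}$ satisfies (H1)–(H3), with $\rho$ from (9), $\delta=1/30$ and $A=200$, except with probability $O(s^{-10})$.*

The second ingredient is deterministic. We write $\|\cdot\|$ for the norm of $L^2(\mu)$, and $\max$ for the maximum on the unit circle.

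**Proposition 2.** *Let $\mu$ be a probability measure on the circle. Suppose that, on an arc around $z_0=e^{i\omega_0}$, it consists of a family of masses and possibly one further atom at $z_0$. Suppose that (H1)–(H3) hold on this arc for every $\epsilon>0$ and all large integers $s$, with $\rho(\omega_0)>0$. Put $\sigma_0=(2\pi\rho(\omega_0))^{-1/2}$.*

*(a) If $\deg F_n\le n$, $\|F_n\|\le1$ and $\max|F_n|\le e^{o(n)}$, then*
$$|F_n(z_0)|^2+|F_n'(z_0)|^2\le e^{(\sigma_0+o(1))\sqrt n}.$$

*(b) There are polynomials $Q_n$ of degree less than $n$, with $Q_n(z_0)=1$ and $Q_n(-z_0)=0$, such that*
$$\int_{z\ne z_0}|Q_n|^2d\mu\le e^{-(\sigma_0-o(1))\sqrt n}.$$

*(c) If (H2) holds on the whole circle for all $s\ge s_0$, with $\epsilon=\frac12\min\rho>0$, then every $F$ of degree at most $n$ obeys $\max|F|\le e^{C(\sqrt n+s_0)}\|F\|$. Here $C$ depends only on $\rho$, $\delta$ and $A$.*

Proposition 2 is proved in Appendix A, and Proposition 1 in Appendices B and C.

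*Proof of Theorem 1 and the Corollary.* By Proposition 1 and the Borel–Cantelli lemma, the hypotheses of Proposition 2 hold almost surely. Moreover $\Pr(s_0>s)=O(s^{-9})$, so $\langle s_0\rangle<\infty$.

Part (c) bounds $|P_n|$ from above. Bernstein's inequality $\max|P_n'|\le n\max|P_n|$ and (4) then bound it from below. Thus, on the whole circle,

$$
\big|\log|P_n|^2\big|\le C(\sqrt n+s_0).\tag{15}
$$

In particular, part (a) applies to $P_n$.

Let $\omega_0\ne0$. By (H3), $\mu$ has no atom at $z_0$. Expanding $Q_n$ in the $P_k$ and using the Cauchy–Schwarz inequality gives

$$
\sum_{k<n}|P_k(z_0)|^2\ge\|Q_n\|^{-2}\ge e^{(\sigma_0-o(1))\sqrt n}.
$$

Combining this with (4) and the bound on $P_n'$ from (a) yields $|P_n(z_0)|^2\ge e^{(\sigma_0-o(1))\sqrt n}$. Part (a) gives the matching upper bound.

Let $\omega_0=0$. Since $P_n$ is orthogonal to $Q_n$,

$$
A_\infty|P_n(1)|=\Big|\int_{z\ne1}P_n\overline{Q_n}\,d\mu\Big|\le e^{-(\sigma_0-o(1))\sqrt n/2}.
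$$

The matching lower bound is $|P_n(1)|\ge1/(2|P_n'(1)|)$, by (4) and (a).

This proves (10) almost surely, and (2) gives (11). By Fubini's theorem, almost every sample satisfies (10) for almost every $\omega$. Dominated convergence in (3) then gives (12) and (13). Convergence in $L^1$ follows in each case from (15). ∎

## V. Continuous Time and Higher Dimensions

In continuous time the spectral measure is $\mu^c=\sum_{a,b}w_aw_b\,\delta_{E_a-E_b}$ on $[-W,W]$. Its orthonormal polynomials obey $\Omega p_n=b_{n+1}p_{n+1}+b_np_{n-1}$, where the $b_n$ are the Lanczos coefficients. The 0-mode, which is the local integral of motion of Ref. [4], has amplitudes proportional to $p_n(0)$. These vanish for odd $n$, while

$$
|p_{2j}(0)|=\prod_{k\le j}\frac{b_{2k-1}}{b_{2k}}.
$$

**Theorem 2.** *The following hold almost surely as $n\to\infty$ through even integers.*

*(a) For $d=1$ and every $h>0$,*

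$$
\frac{-\log p_n(0)^2}{\sqrt n}\to\Big[\frac{\pi W}{2}\int\frac{\nu(E)^2}{\gamma(E)^2}\,dE\Big]^{-1/2}.\tag{16}
$$

*(b) In any dimension, in the regime (5), for all large $n$,*

$$
n^{1/2d}(\log n)^{-C}\le-\log p_n(0)^2\le n^{1/2d}(\log n)^{C}.\tag{17}
$$

Part (b) establishes the stretching exponent proposed in Ref. [4], and part (a) determines the coefficient in one dimension. The proof is given in Appendix D.

## VI. Conclusions

We have shown that the large-depth behavior of the Krylov chain of the one-dimensional Anderson model is fixed by the single function $\nu/\gamma$. The stretched-exponential 0-mode, the drifts of the odd and even angles, and the narrowing of their distribution all follow from the limit (10). This also addresses the question, raised in Ref. [5], of what disorder-averaged Krylov parameters measure. For long periods, the average of $\beta_{2j-1}$ measures the inverse mean localization length.

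Several questions remain. The sum rules concern partial sums, and (11) concerns $\beta_k$ rather than $\cos\theta_k$. We have not proved term-by-term asymptotics or Gaussian statistics of the angles. The coefficient in (17) is unknown for $d>1$. We have also not treated the angles of the disorder-averaged autocorrelation, or the Aubry–André model, where distant regions are not independent.

## Appendix A: Polynomials with prescribed zeros

**Lemma 1.** *Divide the circle into $K\ge2$ equal arcs and choose $M$ points $\zeta_i$ in each. Let $\Pi(z)=\prod_i(z-\zeta_i)$, with at most one factor omitted. For $|z|=1$ we have $\log|\Pi(z)|\le CM\log K$. If $z$ is at distance at least $r\in(0,1)$ from the zeros, then $\log|\Pi(z)|\ge-CM\log(K/r)$.*

*Proof.* Compare each $\log|z-\zeta_i|$ with the average of $\log|z-\zeta|$ over the arc containing $\zeta_i$. These averages sum to zero, because $\int\log|z-e^{i\phi}|\,d\phi=0$.

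For an arc separated from $z$ by $k\ge1$ whole arcs, the error per point is $O(1/k)$. These errors total $O(M\log K)$. For the remaining arcs, at most four, each average is $O(\log K)$. Each of their terms is at most $\log2$, and is at least $\log r$ under the distance assumption. An omitted factor removes one average, which is $O(\log K)$. ∎

We take $K=\lceil n^{1/2+\delta/4}\rceil$ and $M\asymp n/K$. Then $M\log n=o(\sqrt n)$, and the arcs are much longer than $s^{-1-\delta}$ when $s\asymp\sqrt n$. If the points are mutually at least $n^{-C}$ apart, Lagrange interpolation and Lemma 1 give

$$
\max|F|\le e^{o(\sqrt n)}\max_i|F(\zeta_i)|\qquad(\deg F<MK).\tag{A1}
$$

*Proof of Proposition 2.* For (c), take $s=\lceil C\sqrt n\rceil$ and suppose $n\ge s_0^2$. By (H2), the middle half of each arc contains $M=\lceil2n/K\rceil$ separated heavy points. At these points $|F|\le e^{s/2}\|F\|$, so (A1) applies. For smaller $n$, replace $n$ by $s_0^2$.

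For (a) and (b), fix $0<\eta\le1/20$ and put $\epsilon=\eta\rho(\omega_0)$. Choose a small arc $J$ centered at $\omega_0$ on which $|\rho-\rho(\omega_0)|\le\epsilon$. We use the standard localizing factor

$$
G(z)=\Big(\frac{1+z/z_0}{2}\Big)^{\lfloor\eta n\rfloor}.
$$

It satisfies $G(z_0)=1$, $G(-z_0)=0$ and $|G|\le1$. For large $n$, $|G|\le e^{-cn}$ on every partition arc not contained in $J$.

(a) Take $s=\lceil(1+3\eta)\sigma_0\sqrt n\rceil$ and $M=\lfloor(1+2\eta)n/K\rfloor$. By (H2), the middle fraction $1-\eta$ of each arc inside $J$ contains at least

$$
(1-\eta)(1-2\eta)(1+3\eta)^2\,n/K\ge M
$$

separated heavy points. Choose $M$ of them. In every other arc, choose $M$ equally spaced points in its middle half.

At points of the first kind $|F_nG|\le e^{s/2}$. At points of the second kind $|F_nG|\le e^{o(n)-cn}\le1$. Since $\deg(F_nG)<MK$, (A1) gives $\max|F_nG|\le e^{s/2+o(\sqrt n)}$. Bernstein's inequality and $|G'(z_0)|\le n$ give the same bound for $|F_n(z_0)|+|F_n'(z_0)|$. Now let $\eta\to0$.

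(b) Take $s=\lfloor(1-3\eta)\sigma_0\sqrt n\rfloor$ and $M=\lceil(1-2\eta)n/K\rceil$. By (H1), each arc inside $J$ contains at most $(1+2\eta)(1-3\eta)^2n/K\le M$ heavy points. Choose all of them, and add points until every arc of the circle has exactly $M$. By (H3), all the points can be taken at distance at least $n^{-C}$ from $z_0$.

The polynomial $Q_n=G\Pi/\Pi(z_0)$ has degree less than $n$, and Lemma 1 gives $|Q_n|\le e^{o(\sqrt n)}|G|$. By (H1) at all larger scales, the masses in $J$ that are not $s$-heavy sum to at most

$$
C\sum_{k\ge0}(s+k+1)^2e^{-s-k}\le Cs^2e^{-s}.
$$

Hence $\int_{z\ne z_0}|Q_n|^2d\mu\le e^{o(\sqrt n)}(e^{-s}+e^{-cn})$. Letting $\eta\to0$ sufficiently slowly with $n$ completes the proof. ∎

## Appendix B: Eigenfunctions and eigenvalue differences

From now on $s$ is large and $R=\lceil\log^3s\rceil$. An event has *overwhelming probability* if it fails with probability $O(s^{-k})$ for every $k$.

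### 1. Local spectral measures

Let $\nu_x=\sum_a\psi_a(x)^2\delta_{E_a}$, and let $\tilde\nu_x$ be the corresponding measure for the cube of radius $R$ centered at $x$. We have $\langle\nu_x\rangle=\nu$. By (7), $\tilde\nu=\langle\tilde\nu_x\rangle$ has density at most $1/(2h)$.

By Duhamel's formula, the Fourier transforms of $\nu_x$ and $\tilde\nu_x$ at time $t$ differ by at most $C|t|\mathcal D_x$. Here $\mathcal D_x=\sum_y\sum_a|\psi_a(x)\psi_a(y)|$, with $y$ running over the outer boundary of the cube. Fourier inversion and (5) give, in any dimension,

$$
\Big|\int F\,d(\nu_x-\tilde\nu_x)\Big|\le C\|F\|_{C^3}\mathcal D_x,\qquad\langle\mathcal D_x\rangle\le Ce^{-cR}.\tag{B1}
$$

For test functions with polynomially bounded $C^3$ norm, we may thus replace $\nu_x$ by $\tilde\nu_x$ and $\nu$ by $\tilde\nu$. With overwhelming probability, the error is smaller than every power of $s$.

### 2. Decay of the weights

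For the rest of this appendix $d=1$. Fix $E$, and let $\phi$ be the solution that is square summable at $+\infty$. It exists almost surely because $\gamma(E)>0$. In a finite box, we take instead the solution that vanishes just beyond the right end.

The ratio $r_x=\phi(x)/\phi(x-1)$ depends only on the $v_y$ with $y\ge x$, and obeys $1/r_x=E-v_x-r_{x+1}$. Conditioning on $r_{x+1}$ gives $\Pr(|r_x|>1/\lambda)\le\lambda/h$. Applying this to $r_{x+1}$ gives $\Pr(|r_x|<\lambda)\le C\lambda$. On $|r_x|\ge\lambda$, the conditional density of $r_x$ is at most $1/(2h\lambda^2)$. Choosing $\lambda=\Delta^{1/3}$, we obtain

$$
\Pr(|r_x-t|\le\Delta)\le C\Delta^{1/3}\quad\text{for every }t.\tag{B2}
$$

The same bounds hold for ratios defined from the left.

Decay of eigenfunctions at the Lyapunov rate is known [12,14]. We derive the form needed here. Fix $0<\epsilon<1/4$, and let the center $x_a$ be the leftmost maximum of $|\psi_a|$. Let $K_a\ge1$ be the least integer such that

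$$
\Big|\log\Big|\frac{\psi_a(x_a\pm k)}{\psi_a(x_a)}\Big|+\gamma(E_a)k\Big|\le\epsilon\gamma(E_a)k\quad\text{for all }k\ge K_a.\tag{B3}
$$

Normalization implies $\psi_a(x_a)^2\ge c/K_a$.

**Lemma 2.** *With overwhelming probability, $K_a\le\log^2(s+|x_a|)$ for all $a$.*

*Proof.* At fixed $E$, the difference equation gives

$$
\frac{\phi(0)}{\phi(k)}=D_{k-1}\Big(E-v_k-\frac{D_{k-2}}{D_{k-1}}-r_{k+1}\Big).
$$

The last two terms in the bracket are a left ratio and a right ratio, and neither depends on $v_k$. The modulus of the bracket therefore lies in $[\lambda,1/\lambda]$ except with probability $C\lambda$. Take $\lambda=e^{-\epsilon\gamma k/2}$ and use (8). It follows that $\phi(k)/\phi(0)$ violates the bound in (B3) with probability at most $Ce^{-ck}$. The same holds on the left.

These ratios do not involve $v_0$, so (7) applies. By translation invariance, the eigenfunctions that violate the bound at distance $k$ from a site $x$ have total mean weight $\langle\sum\psi_a(x)^2\rangle\le Ce^{-ck}$.

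Thus every $K_a$ is finite. If $K_a=K>1$, there is a violation at distance $K-1$ and $\psi_a(x_a)^2\ge c/K$. Hence

$$
\langle\#\{a:x_a=x,\ K_a=K\}\rangle\le CKe^{-cK}.
$$

Summing over $x$ and over $K>\log^2(s+|x|)$ proves the lemma. ∎

On this event we have three consequences.

**(i)** For all $a$, $\log w_a\le-2(1-\epsilon)\gamma(E_a)|x_a|+CR$. For $R\le|x_a|\le s^2$, also $\log w_a\ge-2(1+\epsilon)\gamma(E_a)|x_a|-R$. In particular, both centers of a heavy pair lie in $[-Cs,Cs]$.

**(ii)** At most $C\log^2(s+|x|)$ eigenfunctions are centered at $x$, because $\sum_a\psi_a(x)^2=1$. For $|x|,|x_a|\le Cs$, the sums $\sum_{|y-x_a|>R}\psi_a(y)^2$ and $\sum_{b:|x_b-x|>R}\psi_b(x)^2$ are $O(e^{-cR})$.

**(iii)** If $|x_a|\le Cs$, any box containing $[x_a-R,x_a+R]$ has an eigenvalue within $Ce^{-cR}$ of $E_a$. Two different such eigenfunctions can be matched to different box eigenvalues. This follows from the min–max principle, since their restrictions are almost orthonormal approximate eigenvectors.

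### 3. Sums and differences of eigenvalues

The next lemma uses Klopp's idea of comparing the gradients of two eigenvalues with respect to the potential [15].

**Lemma 3.** *Let $e_1,\dots,e_N$ be the eigenvalues of an interval of $N$ sites. For every real $t$ and $0<u<1$, each of the events*

$$
\exists\,i,j:\ |e_i+e_j-t|\le u,\qquad\qquad\exists\,i\ne j:\ |e_i-e_j-t|\le u
$$

*has probability at most $CN^6u^{1/12}$.*

*Proof.* We may assume that $N^6u^{1/12}$ is small. The eigenvalues are simple, and we denote their eigenfunctions by $\psi_i$. The function $\Lambda=e_i\pm e_j$ has derivative $\psi_i(x)^2\pm\psi_j(x)^2$ with respect to $v_x$.

Solutions $v_x$ of $\Lambda=t'$ are roots of $\det(H\otimes1\pm1\otimes H-t')$. For all but finitely many $t'$, this is a nonzero polynomial in $v_x$ of degree at most $N^2$. Changing variables gives

$$
\int|\partial_{v_x}\Lambda|\,1_{\{|\Lambda-t|\le u\}}\,dv_x\le2uN^2 .
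$$

So the probability that $|\Lambda-t|\le u$ and $|\partial_{v_x}\Lambda|\ge u^{1/2}$, for some $i,j,x$, is at most $CN^5u^{1/2}$. This settles the sums, for which some derivative is at least $1/N$.

For differences with $|t|\le u^{1/8}$, Minami's estimate gives the bound $CN^2u^{1/8}$. It remains to consider $|t|>u^{1/8}$ with $|\psi_i^2-\psi_j^2|<u^{1/2}$ at every site.

Let $x$ maximize $|\psi_i|$ and put $r_\pm=\psi_i(x\pm1)/\psi_i(x)$. The corresponding ratios for $\psi_j$ equal $\kappa_\pm r_\pm+O(\sqrt Nu^{1/4})$ for some signs $\kappa_\pm$. For a neighbor outside the box, the ratio is zero and we take the sign $+$. Subtracting the two eigenvalue equations at $x$ gives

$$
|t-(1-\kappa_+)r_+-(1-\kappa_-)r_-|\le\Delta,\qquad\Delta=C\sqrt Nu^{1/4}.
$$

Since $\Delta<|t|$, at least one sign is negative. At fixed energy the ratios $r_\pm$ are independent and do not involve $v_x$. By (B2), this inequality then has probability at most $C\Delta^{1/3}$. Applying (7) with $\psi_i(x)^2\ge1/N$ and summing over $x$ gives $CN^2\Delta^{1/3}\le CN^6u^{1/12}$. ∎

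## Appendix C: Counting the heavy frequencies

Here we prove Proposition 1. Put $\ell=2\pi/\lceil s^{21/20}\rceil$. Take a smooth partition of unity on the circle whose members $\chi\ge0$ are supported on arcs of length $2\ell$, with $\|\chi\|_{C^3}=O(\ell^{-3})$. Call a heavy pair $a\neq b$ *far* if $|x_a-x_b|>20R$, and *near* otherwise.

We will show that, with overwhelming probability, every $\chi$ satisfies

$$
\sum_{\rm far}\chi(\omega_{ab})=s^2\!\int\!\chi\rho+O(\epsilon s^2\ell),\qquad
\sum_{\rm near}\chi(\omega_{ab})=o(s^2\ell),\tag{C1}
$$

with an implied constant independent of $\epsilon$. We then show that the far frequencies are separated. Since $s^{-31/30}\gg\ell$ and $\epsilon$ is arbitrary, summing over $\chi$ gives (H1) and (H2).

### 1. Far pairs

Let $L_{xy}(E,E')=2\gamma(E)|x|+2\gamma(E')|y|$. By approximating $\gamma$ with a smooth function, we can choose cutoffs $\varphi^\pm_{xy}(E,E')\in[0,1]$ with uniformly bounded $C^3$ norms, such that:

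- $\varphi^+=1$ for $L_{xy}\le(1+2\epsilon)s$, and $\varphi^+=0$ for $L_{xy}\ge(1+3\epsilon)s$;
- $\varphi^-=1$ for $L_{xy}\le(1-3\epsilon)s$, and $\varphi^-=0$ for $L_{xy}\ge(1-2\epsilon)s$.

Set $F^\pm_{xy}=\chi(T(E-E'))\varphi^\pm_{xy}$ and

$$
S^\pm=\sum_{x,y}\iint F^\pm_{xy}\,d\nu_x\,d\nu_y .
$$

The sum for $S^+$ runs over $|x-y|>2R$. The sum for $S^-$ runs over $|x-y|>22R$ with $|x|,|y|>2R$. Only $|x|,|y|\le Cs$ contribute. Expanding $\nu_x$ and $\nu_y$ in eigenfunctions, properties (i) and (ii) give

$$
S^--o(1)\le\sum_{\rm far}\chi(\omega_{ab})\le(1+o(1))S^+.\tag{C2}
$$

We claim that, with overwhelming probability,

$$
S^\pm=\sum_{x,y}\iint F^\pm_{xy}\,d\nu\,d\nu+O(s^{2/3}).\tag{C3}
$$

By (B1), it suffices to prove this for $\tilde\nu_x$ and $\tilde\nu$. By symmetry, we need only treat the terms with $x<y-2R$. Within a residue class modulo $2R+1$, the measures $\tilde\nu_x$ are independent. There are three steps.

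First, let $J$ be an arc of length $4\ell$. Within one class, the variables $\tilde\nu_x\{E:TE\in J\}$ lie in $[0,1]$ and have total mean $O(s\ell)=O(1)$. An exponential moment bound shows that their sum exceeds $R$ with probability at most $Ce^{-R}$. After a union bound over the classes and over a grid of arcs, all the functions

$$
\mathcal G_y(E')=\sum_{x<y-2R}\int F^\pm_{xy}(E,E')\,d\tilde\nu_x(E)
$$

are bounded by $3R^2$, with overwhelming probability.

Second, $\mathcal G_y$ depends only on the potential to the left of $y-R$. Along a residue class, the variables $\int\min(\mathcal G_y,3R^2)\,d(\tilde\nu_y-\tilde\nu)$ are therefore martingale differences bounded by $3R^2$. By Azuma's inequality, each class sums to $O(s^{3/5})$ with overwhelming probability. So $\tilde\nu_y$ may be replaced by $\tilde\nu$ at a total cost $O(s^{2/3})$.

Third, what remains is a sum over $x$ of integrals against $\tilde\nu_x$ of deterministic functions bounded by $Cs\ell=O(1)$. Hoeffding's inequality in each class replaces $\tilde\nu_x$ by $\tilde\nu$ at the same cost. This proves (C3).

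The number of lattice points $(x,y)$ with $L_{xy}\le\lambda s$ is

$$
\frac{\lambda^2s^2}{2\gamma(E)\gamma(E')}+O(s),
$$

and the excluded strips contain $O(Rs)$ of them. By (9),

$$
\frac12\iint\chi(T(E-E'))f(E)f(E')\,dE\,dE'=\int\chi\rho=O(\ell).
$$

The main term in (C3) is thus $s^2\int\chi\rho+O(\epsilon s^2\ell)$. Since $s^{2/3}\ll s^2\ell\asymp s^{19/20}$, (C2) gives the first part of (C1).

### 2. Near pairs

Let $X_x=1$ if the box $[x-21R,x+21R]$ has two different eigenvalues with $T(e_i-e_j)$ within $\ell$ of the support of $\chi$, and $X_x=0$ otherwise. By (iii), a contributing near pair with $x_a=x$ forces $X_x=1$. By (ii), each $x$ accounts for at most $CR^3$ pairs.

Lemma 3 gives $\langle X_x\rangle\le CR^6\ell^{1/12}$. Hoeffding's inequality in residue classes modulo $42R+1$ then gives $\sum_{|x|\le Cs}X_x\le CR^6s^{11/12}$ with overwhelming probability. Near pairs therefore contribute $O(R^9s^{11/12})=o(s^{19/20})$, which completes (C1).

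### 3. Separation

Suppose that two different far pairs satisfy $|\omega_{ab}-\omega_{a'b'}|\le s^{-A}$. After reversing both pairs if necessary, we have $a\ne a'$. Link two of the four labels if their centers are within $4R$. A linked cluster cannot contain both labels of a far pair. The cluster of $a$ is therefore $\{a\}$, $\{a,a'\}$ or $\{a,b'\}$.

Let $B$ be the smallest interval containing the $R$-neighborhoods of the centers in this cluster. It has at most $6R+1$ sites, and is disjoint from the $R$-neighborhoods of the other centers.

By (iii), the three cases imply respectively that a quantity $e_i$, $e_i-e_j$ with $i\ne j$, or $e_i+e_j$, formed from eigenvalues of $B$, lies within $Cs^{-A}$ of one of $O(R^3)$ numbers. These numbers are determined by the potential outside $B$.

Condition on that potential and apply Lemma 3, treating $e_i$ as half of $e_i+e_i$. Summing over the $O(s^4)$ positions of the centers gives the probability bound $Cs^{4-A/12}R^9=O(s^{-10})$.

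Finally, (H3) follows from (iii) and Lemma 3 applied to a single box of $O(s)$ sites. It fails with probability at most $Cs^{6-A/12}=O(s^{-10})$. ∎

## Appendix D: The 0-mode in continuous time

Two inequalities replace those used in section IV. Let $n$ be even. The Christoffel–Darboux formula and $b_{n+1}\le W$ give

$$
1\le\sum_{k\le n}p_k(0)^2\le W|p_n(0)||p'_{n+1}(0)|.\tag{D1}
$$

If $\deg q<n$ and $|q(0)|=1$, orthogonality gives

$$
A_\infty^2\,p_n(0)^2\le\int_{\Omega\ne0}|q|^2d\mu^c.\tag{D2}
$$

### 1. Proof of Theorem 2(a)

Apply Proposition 1 with an auxiliary period $T<\pi/W$, so that no frequencies are folded. Then (H1)–(H3) hold for the differences $\Omega=E_a-E_b$, with density $g(\Omega)/2$ and with $\omega_0=0$.

We use the following criterion of Stahl and Totik [16]. Suppose a measure has support $[-W,W]$. Suppose also that, for each $\eta>0$, the set of $\Omega\in[-W,W]$ for which $[\Omega-1/k,\Omega+1/k]$ has mass at most $e^{-\eta k}$ has Lebesgue measure tending to zero as $k\to\infty$. Then $\max_{[-W,W]}|p_n|\le e^{o(n)}$. For $\mu^c$, the hypotheses follow from (H2) with $s=\lfloor\eta k\rfloor-1$, because $g>0$ on $(-W,W)$.

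Lift $\mu^c$ to the circle by $\Omega=W\cos\phi$, splitting each mass equally between $\pm\phi$. Near $z_0=i$, the lifted measure satisfies (H1)–(H3) with a smaller $\delta$ and a larger $A$. Its counting density at $z_0$ is $Wg(0)/2$, so $\sigma_0=(\pi Wg(0))^{-1/2}$.

Apply Proposition 2(a) to $z^{n+1}p_{n+1}(W(z+1/z)/2)$. This polynomial has degree $2n+2$, and its derivative at $i$ has modulus $W|p'_{n+1}(0)|$. By (D1),

$$
p_n(0)^2\ge e^{-(\sigma_0+o(1))\sqrt{2n}}.
$$

For the reverse bound, take $Q=Q_{2n-2}$ from Proposition 2(b). The symmetric Laurent polynomial $z^{1-n}Q(z)+z^{n-1}Q(1/z)$ is a polynomial $q(\Omega)$ of degree less than $n$, with $|q(0)|=1$. Equation (D2) gives the matching upper bound. Since $g(0)=\int\nu^2/\gamma^2$, this proves (16). ∎

### 2. Upper bound on the 0-mode in dimension $d$

Let $s$ run over powers of 2. Call $\psi_a$ *inner* if at least $9/10$ of its squared norm lies in the cube $[-s,s]^d$. Every other eigenfunction has $\ell^1$ norm at least $10^{-1/2}$ outside the cube. By (5) and the Borel–Cantelli lemma, almost surely their weights $w_a$ sum to at most $e^{-cs}$ for large $s$.

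The restrictions of two inner eigenfunctions to the cube have Gram determinant at least $1/2$. Summing Minami's estimate over pairs of sites, and using the Cauchy–Binet formula, shows that the mean number of inner pairs with $|E_a-E_b|\le u$ is at most $Cs^{2d}u$.

So there is no pair closer than $s^{-2d-1}$, except with probability $C/s$. The sum of $|E_a-E_b|^{-1}$ over the other pairs has mean $O(s^{2d}\log s)$. By Markov's inequality and the Borel–Cantelli lemma, almost surely for large $s$,

$$
\sum_{a\ne b\ {\rm inner}}|E_a-E_b|^{-1}\le s^{2d}\log^3s .
$$

Write $\Omega=W\sin\phi$. For an inner pair with $|E_a-E_b|=W\sin\phi_0$ and $0<\phi_0\le\pi/2$, put $k=\lceil\pi/(4\phi_0)\rceil$. Then $\cos2k\phi_0\le0$, and

$$
\frac{\cos2k\phi-\cos2k\phi_0}{1-\cos2k\phi_0}
$$

is a polynomial in $\Omega$ of degree $2k\le C/|E_a-E_b|$. It equals 1 at the origin, vanishes at $\pm(E_a-E_b)$, and is bounded by 1 on $[-W,W]$.

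The product $q$ of these factors has degree at most $Cs^{2d}\log^3s$. Choose the largest $s$ for which this is less than $n$. Then (D2) gives $A_\infty^2p_n(0)^2\le2e^{-cs}$, which is the left inequality in (17).

### 3. Lower bound on the 0-mode in dimension $d$

*Weights at the origin.* Let $x\ne0$ lie in $[-s,s]^d$. Let $\Gamma$ be a shortest lattice path from $0$ to $x$, and $\partial\Gamma$ the set of its outside neighbors. Write $\mathsf G=(H-z)^{-1}$, with $\operatorname{Re}z\in\Sigma$ and $0<\operatorname{Im}z\le1$.

By the Schur complement formula, the block of $\mathsf G$ on $\Gamma\cup\partial\Gamma$ is the inverse of a matrix $\mathsf M$ of size $O(s)$. This matrix is the restriction of $H-z$ minus a self-energy. The self-energy is supported on $\partial\Gamma$, and does not depend on the potential in $\Gamma\cup\partial\Gamma$.

Resolvent entries of any restriction of $H$ have uniformly bounded moments of order $1/2$ [8]. With overwhelming probability, therefore, $|\mathsf G(x,x)|$ and all entries of $\mathsf M$ are at most $Ce^R$. In that case $|\det\mathsf M|\le e^{CsR}$.

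The $(0,x)$ cofactor of $\mathsf M$ is affine in each $v_y$ with $y\in\partial\Gamma$. The coefficient of $\prod_yv_y$ is $\pm1$, since up to sign it is the corner cofactor of the tridiagonal block on $\Gamma$. We apply $\Pr(|\alpha v_y+\alpha'|<e^{-R}|\alpha|)\le e^{-R}/h$ to one variable at a time. This shows that the cofactor has modulus at least $e^{-CsR}$ with overwhelming probability. Hence

$$
|\mathsf G(0,x)/\mathsf G(x,x)|\ge e^{-CsR},
$$

with a bound on the failure probability that is uniform in $z$.

This ratio does not depend on $v_x$. At $z=E_a+i0$ it equals $\psi_a(0)/\psi_a(x)$, provided $\psi_a(x)\ne0$. Apply Fatou's lemma to the upper limit of its modulus as $\operatorname{Im}z\downarrow0$, and then use (7). With overwhelming probability, the eigenfunctions that violate

$$
|\psi_a(0)|\ge e^{-CsR}|\psi_a(x)|\tag{D3}
$$

have total $\nu_x$-weight smaller than every power of $s$.

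*Mass in short intervals.* Put $u=R^{2d+3}s^{-2d}$. Let $I\subset[-1,1]$ have length $u$, and let $0\le\chi\le1_I$ be smooth, with $\int\chi\ge u/2$ and $\|\chi\|_{C^3}=O(u^{-3})$.

Inside $[-s,s]^d$ we place $R$ groups of $2N$ cubes of radius $R$, all mutually disjoint, where $N\asymp s^d/R^{d+1}$. In one group, split the centers into two sets of $N$. Let $S$ be the sum of $\iint\chi(E-E')\,d\tilde\nu_x\,d\tilde\nu_y$ over $x$ in the first set and $y$ in the second.

The autocorrelation of $\nu$ is continuous and positive on $[-1,1]$, so (B1) gives $\langle S\rangle\ge cN^2u$. Independence and the bounded density of $\tilde\nu$ give

$$
\operatorname{Var}S\le C(N^2u+N^3u^2).
$$

Since $N^2u\to\infty$, we have $\Pr(S<1)\le1/2$ for large $s$. All $R$ groups fail with probability at most $2^{-R}$.

Thus, with overwhelming probability, some $x,y$ satisfy $\iint\chi(E-E')\,d\nu_x\,d\nu_y\ge1/(2N^2)$. By (D3) and a union bound over a grid of intervals, every interval of length $2u$ in $[-1,1]$ has $\mu^c$-mass at least $e^{-CsR}$. Almost surely this holds for all large $s$.

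*Bound on the polynomial.* Let $F(\Omega)=p_{n+1}(\Omega)(1-\Omega^2)^n$ and $M=\max_{[-1,1]}|F|$. Chebyshev's growth bound for polynomials gives

$$
\max_{[-1,1]}|p_{n+1}|\le4^{n+1}\max_{[-1/2,1/2]}|p_{n+1}|\le4^{n+1}(4/3)^nM.
$$

For $0.95\le|\Omega|\le1$ we have $1-\Omega^2<1/10$, so $|F|<M$ there for large $n$. The maximum is therefore attained in $|\Omega|<0.95$. By Bernstein's inequality, $|F|\ge M/2$ on an interval of length $c/n$ around it.

Choose $s\le n^{1/2d}(\log n)^C$ such that $2u\le c/n$. Since $|F|\le|p_{n+1}|$ on $[-1,1]$ and $p_{n+1}$ is normalized, we obtain $M\le e^{CsR}$. Bernstein's inequality also gives $|p'_{n+1}(0)|=|F'(0)|\le(3n+1)M$. With (D1), this proves the right inequality in (17). ∎
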